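\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\mR}{\mathbb{R}}

\begin{document}

\title{Linear Universal Decoding for Compound Channels:\\ When Finitely Many Metrics Suffice, and How Many Are Needed}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A generalized linear decoder maximizes finitely many additive metrics. Abbe and Zheng showed that such a decoder achieves the capacity of a compound discrete memoryless channel if the compound set is a finite union of one-sided sets. We replace this hypothesis by a local condition at the worst channels. When these channels have no zero entries, the condition is necessary and sufficient for the random coding rate to reach capacity. Some hypothesis is unavoidable: unless both alphabets are binary, there is a compound set on which no generalized linear decoder achieves capacity, whatever the code.

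We also find the cost of approaching capacity with a decoder that does not know the compound set. If $|\Y|\ge3$ and the output probabilities are bounded away from zero, the best decoder with $K$ metrics loses a fraction of order $K^{-2/\kappa}$ of the mutual information, where $\kappa=(|\X|+1)(|\Y|-1)-1$. The converse holds for all codes of the given composition. For these alphabets, this answers a question of Abbe and Pulikkoonattu.
\end{abstract}

\section{Introduction}

We study communication over a discrete memoryless channel $W$ from $\X$ to $\Y$, of which the transmitter and the receiver know only that it lies in a set $S$. Blackwell, Breiman and Thomasian \cite{BBT} proved that the capacity is
\[
C(S)=\max_P\inf_{W\in S}I(P,W).
\]
The maximum mutual information decoder achieves this rate \cite{CK}, as do decoders that merge a family of metrics growing with the block length \cite{FL,EF}. Their scores are not additive over the block, and so they do not fit algorithms such as Viterbi's. A \emph{generalized linear decoder} computes a fixed number $K$ of additive scores for each codeword and selects the codeword with the largest one. It amounts to $K$ conventional decoders run in parallel.

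One metric suffices when $S$ is convex and compact \cite{CN}. Abbe and Zheng \cite{AZ} extended this to \emph{one-sided} sets. Their main theorem is that a union of $K$ one-sided sets is decoded at capacity by the maximum a posteriori (MAP) metrics of the worst channels of its components. They also discussed, in a very noisy picture, \emph{blind} decoders, which do not depend on $S$ and retain a fraction of the capacity. Abbe and Pulikkoonattu \cite{AP} proved that two blind metrics lose nothing on binary-input binary-output channels with uniform input. They asked how fast the best fraction $\beta_K$ tends to one on larger alphabets, and whether it can equal one for binary inputs and ternary outputs.

Negative answers require care, because structured codes can beat the random coding rate of a mismatched decoder \cite{Lap,SSMG}. Converses valid for all codes are known for a single channel with a single metric \cite{KG,SB}. We know of none that bounds the number of metrics.

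This paper contains three results.
\begin{itemize}
\item We characterize the compound sets that admit a capacity achieving generalized linear decoder in the sense of \cite{AZ} (Theorem \ref{thm:exact}). Only the shape of $S$ near its worst channels matters, each output distribution can be examined separately, and the hyperplane in the definition of one-sidedness is replaced by a curved surface. The class obtained strictly contains the finite unions of one-sided sets.
\item We give compound sets on which every decoder with $K$ metrics loses a fraction of the capacity that is polynomial in $1/K$, even if it knows the set and the code is unrestricted (Proposition \ref{prop:sphere}). The order of the loss is determined when the capacity is small.
\item For $|\Y|\ge3$ we determine, up to a constant factor, the number of blind metrics needed for a given fraction of the mutual information (Theorem \ref{thm:blind}). For binary inputs and ternary outputs, $1-\beta_K$ has order $K^{-2/5}$ if the output probabilities are bounded away from zero. Without that restriction, $\beta_K=0$ for every $K$.
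\end{itemize}

The converses combine the very noisy geometry of \cite{AZ} with a coupling of the outputs of one code on two channels. Section \ref{sec:form} formulates the problem, and Section \ref{sec:local} develops the coupling. Section \ref{sec:vn} applies it to very noisy channels, and Section \ref{sec:gen} treats general ones.

\section{Linear Decoders and Achievable Rates}\label{sec:form}

We use the following notation.
\begin{itemize}
\item The alphabet sizes are $a=|\X|\ge2$ and $b=|\Y|\ge2$. We put $m=(a-1)(b-1)$ and $\kappa=m-1+2(b-1)=(a+1)(b-1)-1$. Logarithms are natural, and $|\cdot|$ is the Euclidean norm on vectors.
\item An input distribution $P$ is fixed, and its unused letters are deleted. A channel $W$ is identified with the joint law $\mu=P\circ W$, and $\M$ is the set of these laws. The output marginal of $\mu$ is $Q_\mu$ and its mutual information is $I(\mu)$. A law is \emph{positive} if it has no zero entry.
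\item For a compact $S\subset\M$ we write $C=\min_S I$. This is $C(S)$ when $P$ is optimal for $S$. The minimizers are the \emph{worst channels}, and $S_Q$ is the set of worst channels with output law $Q$.
\item $\Ec$ is the $m$-dimensional space of $a\times b$ matrices with zero row and column sums. Every $\mu\in\M$ equals $P\times Q_\mu+\Delta$ for some $\Delta\in\Ec$. For a function $d$ on $\X\times\Y$ we write $d\cdot\Delta=\sum_{x,y}d(x,y)\Delta(x,y)$.
\item The MAP metric of a positive $\mu'\in\M$ is $\iota'=\log\frac{\mu'}{P\times Q_{\mu'}}$. For all $\mu\in\M$,
\begin{equation}\label{eq:map}
I(\mu)-E_\mu\iota'=D(\mu\|\mu')-D(Q_\mu\|Q_{\mu'})\in[0,D(\mu\|\mu')].
\end{equation}
In this notation, a set with worst channel $\mu'$ is one-sided in the sense of \cite{AZ} if all its members satisfy $E_\mu\iota'\ge I(\mu')$.
\end{itemize}

\begin{definition}{\bf Generalized Linear Decoder}\\
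A metric is a map $d:\X\times\Y\to[-\infty,\infty)$. It is \emph{real} if it does not take the value $-\infty$. The decoder of size $K$ with metrics $d_1,\dots,d_K$ is identified with its score
\[
F(\mu)=\max_{k\le K}E_\mu d_k .
\]
It selects the codeword whose joint type with the received word has the largest score. Ties count as errors, and the metrics do not depend on the block length.
\end{definition}

From now on, ``decoder'' means generalized linear decoder. Every affine function on $\M$ has the form $\mu\mapsto E_\mu d$ with $d$ real. The random coding rate of $F$ is \cite{CN,MKLS,AZ}
\[
R_F(\mu)=\inf\{I(\nu):\ \nu\in\M,\ Q_\nu=Q_\mu,\ F(\nu)\ge F(\mu)\}.
\]
We say that $F$ \emph{serves $\mu$ at rate $R$} if $R_F(\mu)\ge R$. Equivalently, $F(\nu)<F(\mu)$ whenever $Q_\nu=Q_\mu$ and $I(\nu)<R$. As in \cite{AZ}, $F$ is \emph{capacity achieving} on $S$ if it serves every $\mu\in S$ at rate $C$. The next lemma is standard. Error probabilities are averaged over the messages.

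\begin{lemma}\label{lem:ach}
Let $F$ serve every channel of a compact set $S$ at rate $R'$, and let $0<R<R'$. There are constant composition codes of rate at least $R$, with compositions tending to $P$, whose error probability under $F$ vanishes on every channel of $S$. If the metrics are real, it vanishes uniformly on $S$.
\end{lemma}
\begin{IEEEproof}
Fix $R''\in(R,R')$. The packing lemma \cite[Lemma 10.1]{CK} gives codes of the stated rate and compositions with the following property. Uniformly over all channels, the probability that some incorrect codeword has empirical mutual information at least $R''$ with the output tends to zero.

If the error probability did not vanish on $\mu$, there would be joint types $\mu_n\to\mu$, supported within the support of $\mu$, and joint types $\nu_n$ with the same marginals, such that $I(\nu_n)<R''$ and $F(\nu_n)\ge F(\mu_n)$. Now $F(\mu_n)\to F(\mu)$, and $F$ is upper semicontinuous. A limit point of $(\nu_n)$ therefore contradicts $R_F(\mu)\ge R'$. For real metrics $F$ is continuous, and the same argument allows the channel to vary with $n$ in $S$.
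\end{IEEEproof}

\begin{definition}{\bf Blind Decoder}\\
Let $\M_\eta=\{\mu\in\M:\min_yQ_\mu(y)\ge\eta\}$. A decoder \emph{guarantees the fraction $1-\rho$ on $\M_\eta$} if the following holds for every nonempty compact $S\subset\M_\eta$ and every $0<R<(1-\rho)\min_SI$. There are constant composition codes of rate at least $R$, with compositions tending to $P$, whose error probability vanishes on every channel of $S$. The least size of such a decoder is $K_\eta(\rho)$.
\end{definition}

The code may be designed for $S$ in any way, but the decoder does not depend on $S$. The quantity $\beta_K$ of \cite{AP} is the random coding counterpart: the best value, over decoders of size $K$, of $\inf R_F(\mu)/I(\mu)$, where the infimum is over channels with $I(\mu)>0$.

We will need one elementary approximation. It uses the square-root grid familiar from divergence covering, see \cite{Tang}.

\begin{lemma}\label{lem:net}
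For $0<\delta\le1$ there is a decoder $G_\delta$ with $O(\delta^{-a(b-1)/2})$ real metrics such that $I-\delta\le G_\delta\le I$ on $\M$.
\end{lemma}
\begin{IEEEproof}
Let $N\ge8b^2$ be an integer, and let $p$ be a law on $\Y$ with largest entry $p(y_0)$. For $y\ne y_0$ put $p'(y)=(\lfloor N\sqrt{p(y)}\rfloor+1)^2/N^2$, and give the remaining mass to $y_0$. For $y\neq y_0$ we have $0<p'(y)-p(y)\le2\sqrt{p'(y)}/N\le4/N$, so $p'(y_0)\ge1/(2b)$. Hence
\[
D(p\|p')\le\sum_y\frac{(p(y)-p'(y))^2}{p'(y)}\le\frac{4b+32b^3}{N^2}.
\]
At most $bN^{b-1}$ laws $p'$ occur. Take $N$ of order $\delta^{-1/2}$, use the MAP metrics of all channels whose rows are such laws, and apply \eqref{eq:map}.
\end{IEEEproof}

\section{The Local Analysis of an Arbitrary Code}\label{sec:local}

Fix a positive output law $Q$. Inner products $\langle\cdot,\cdot\rangle$ and norms $\|\cdot\|$ are weighted by $Q$ for functions of $y$, and by $P\times Q$ for functions of $(x,y)$. A \emph{direction} is a function $L$ with $\sum_xP(x)L(x,y)=0$ for all $y$ and $\sum_yQ(y)L(x,y)=0$ for all $x$. As in \cite{AZ}, the very noisy channel $W=Q(1+\eps L)$ has output law $Q$ and
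\[
I(P,W)=\tfrac12\eps^2\|L\|^2+O(\eps^3).
\]
Directions correspond to $\Ec$ through $\Delta=PQL$, and we write $\|\Delta\|_Q=\|L\|$. A real metric decomposes as $d=u+g(x)+h(y)$ with a unique direction $u$. We call $d$ \emph{trivial} if $u=0$.

Throughout this section we consider constant composition codes with at least two codewords, whose compositions tend to a law $P'$. The first lemma limits the score of every codeword, transmitted or not.

\begin{lemma}\label{lem:score}
Let $W$ and $P'$ be positive, and let the error probability of the codes under $F$ vanish on $W$.
\begin{enumerate}
\item Some real nontrivial metric of $F$ attains the maximum in $F(P'\circ W)$.
\item Let $Y$ have the output law of the code on $W$, and let $X'$ be a random codeword having any joint law with $Y$. Then every real metric $d$ of $F$ satisfies
\[
\limsup_n\frac1n\sum_iE\,d(X'_i,Y_i)\le F(P'\circ W).
\]
\end{enumerate}
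\end{lemma}
\begin{IEEEproof}
The joint type of the transmitted word and the output tends in probability to the positive law $P'\circ W$. Near that law, the metrics that are not real give $-\infty$. So, with probability tending to one, the score of the transmitted word is given by a metric that is maximal at $P'\circ W$. A trivial metric takes the same value on all codewords, and a score of $-\infty$ beats no codeword. Either case gives an error, which proves 1).

With probability tending to one, the transmitted word has the largest score. Hence the largest score, which is a function of $Y$ and is bounded above, tends in probability to $F(P'\circ W)$. It dominates $\frac1n\sum_id(X'_i,Y_i)$, which proves 2).
\end{IEEEproof}

Now let $W=Q(1+\eps L)$, let $X$ be a uniformly chosen codeword, and let $Y$ be its output. The law of $Y_i$ given $Y^{i-1}$ is $Q(1+\eps\alpha_i)$, where $\alpha_i$ is a random convex combination of the rows of $L$. Suppose that the codes have rate at least $R-o(1)$ and vanishing error probability on $W$. The chain rule and Fano's inequality give
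\begin{equation}\label{eq:fano}
\frac1n\sum_iE\,D\big(Q(1+\eps\alpha_i)\,\|\,Q\big)
=\sum_xP'(x)D(W(\cdot|x)\|Q)-\frac{I(X;Y)}n+o(1)
\le\sum_xP'(x)D(W(\cdot|x)\|Q)-R+o(1).
\end{equation}
Moreover $D(Q(1+\eps\alpha_i)\|Q)=\frac12\eps^2\|\alpha_i\|^2(1+O(\eps))$. So the $\alpha_i$ are small on average when the rate is near the mutual information. This is the known property of good codes from \cite{SV}, which is combined with transportation inequalities in \cite{PV}.

Let $V=Q(1+\eps L')$ be a second channel. Define $X'$, $Y'$ and $\alpha'_i$ for $V$ as $X$, $Y$ and $\alpha_i$ were defined for $W$. We use Marton's sequential coupling \cite{Mar} to show that the codeword sent over $V$ is also a strong competitor for the output of $W$.

\begin{lemma}\label{lem:couple}
Let $L$, $L'$ and a function $u$ on $\X\times\Y$ be bounded in absolute value by $\Lambda$, with $\eps\Lambda\le1/2$. Suppose that $\frac1n\sum_iE\|\alpha_i\|^2$ and $\frac1n\sum_iE\|\alpha'_i\|^2$ have upper limits at most $\sigma^2$. Then $X'$ and $Y$ can be coupled so that
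\[
\liminf_n\frac1n\sum_iE\,u(X'_i,Y_i)\ \ge\ E_{P'\circ V}\,u-2\eps\sigma^2-2\eps\sigma\big(\|u-L'\|_\infty+c\,\eps\big),
\]
where $c$ depends only on $\Lambda$.
\end{lemma}
\begin{IEEEproof}
Generate $(X',Y')$ first and then $Y_1,Y_2,\dots$ in order. Let $\mathcal F_i$ be the $\sigma$-field of $(Y^{i-1},Y'^{\,i-1})$. Given $\mathcal F_i$ and $Y'_i$, draw $Y_i$ with fresh randomness according to a maximal coupling of $Q(1+\eps\alpha'_i)$ and $Q(1+\eps\alpha_i)$.

The word $Y^{i-1}$ depends only on $Y'^{\,i-1}$ and on independent randomness. So, given $\mathcal F_i$, the letter $X'_i$ has its posterior law $\pi_i$ given $Y'^{\,i-1}$, and $Y'_i$ has the law $Q(1+\eps\alpha'_i)$ with $\alpha_i'=\sum_x\pi_i(x)L'(x,\cdot)$. It follows that $Y$ has the required law, and that
\[
\Pr(Y_i\ne Y'_i\mid\mathcal F_i)\le\tfrac12\eps\|\alpha_i-\alpha'_i\|.
\]
Given $\mathcal F_i$, $Y'_i$ and $Y_i$, the law of $X'_i$ is
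\[
\pi_i(x)\frac{1+\eps L'(x,Y'_i)}{1+\eps\alpha'_i(Y'_i)}=\pi_i(x)(1+O(\eps)).
\]
Put $\gamma_i=\sum_x\pi_i(x)u(x,\cdot)$, so that $\|\gamma_i-\alpha'_i\|\le\|u-L'\|_\infty$. Then
\begin{align*}
E[u(X'_i,Y_i)-u(X'_i,Y'_i)\mid\mathcal F_i]
&=E[\gamma_i(Y_i)-\gamma_i(Y'_i)\mid\mathcal F_i]+O(\eps)\Pr(Y_i\ne Y'_i\mid\mathcal F_i)\\
&=\eps\langle\alpha_i-\alpha'_i,\gamma_i\rangle+O(\eps^2\|\alpha_i-\alpha'_i\|)\\
&\ge-\eps\|\alpha_i-\alpha'_i\|\big(\|\alpha'_i\|+\|u-L'\|_\infty+c\,\eps\big).
\end{align*}
Average over $i$, apply the Cauchy--Schwarz inequality, and note that $\frac1n\sum_iE\,u(X'_i,Y'_i)\to E_{P'\circ V}u$.
\end{IEEEproof}

\noindent{\it Remark:} A bound on the number of disagreements between $Y$ and $Y'$ alone would give a loss of order $\eps\sigma$. The loss $\eps\sigma^2$ is what makes the bounds below sharp. Balakirsky \cite{Bal} also sought a converse by coupling the outputs of two channels, but his claim is false \cite{SSMG,Sca}. Here the code is required to be reliable on \emph{both} channels, and this is what makes $\sigma$ small.

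\section{Linear Decoding for Compound Channels: the Very Noisy Case}\label{sec:vn}

\subsection{A Set That Finitely Many Metrics Cannot Decode at Capacity}

Let $C_K(S)$ be the supremum of the rates at which some decoder of size $K$ and some sequence of codes have vanishing error probability on every channel of $S$. The codes are unrestricted. In this subsection $P$ and $Q$ are uniform, and
\[
\Sigma_C=\{\mu\in\M:\ Q_\mu=Q,\ I(\mu)=C\}.
\]

\begin{proposition}\label{prop:sphere}
Let $(a,b)\ne(2,2)$. There are $c_1,c_2,C_0>0$, depending only on $a$ and $b$, with the following property. For $0<C\le C_0$ the set $\Sigma_C$ has compound capacity $C$, and for every $K$,
\[
c_1\min\{\theta,\ \theta^2/C\}\ \le\ 1-\frac{C_K(\Sigma_C)}{C}\ \le\ c_2\,\theta,\qquad\text{where }\theta=K^{-2/(m-1)}.
\]
\end{proposition}
Thus $C_K(\Sigma_C)<C$ for all $K$, and the relative loss has order exactly $\theta$ when $C\le\theta$.

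\begin{IEEEproof}
The set $\Sigma_C$ is invariant under permutations of the inputs. By concavity of the mutual information in the input law, the uniform law is optimal, so the capacity is $C$.

Write $C=\eps^2/2$ and $\phi(L)=I(P,Q(1+\eps L))/C$. On $\{\|L\|\le2\}$, the convex function $\phi$ differs from $\|L\|^2$ by $O(\eps)$, together with its first two derivatives. For small $\eps$, we identify $\Sigma_C$ with the boundary $\{\phi=1\}$ of a convex body within $O(\eps)$ of the unit ball. This boundary is bi-Lipschitz equivalent to the unit sphere of $\mR^m$, uniformly in $\eps$.

In particular, $\Sigma_C$ has an $O(\sqrt\theta)$-net of $K$ points. By \eqref{eq:map}, their MAP metrics satisfy $F\le I$ everywhere and $F\ge C(1-O(\theta))$ on $\Sigma_C$. Lemma \ref{lem:ach} gives the upper bound.

For a unit direction $u$, let $L_u$ maximize $\langle u,\cdot\rangle$ on $\Sigma_C$. The gradient of $\phi$ at $L_u$ is a positive multiple of $u$. Hence this multiple is $2+O(\eps)$, and $L_u=u+O(\eps)$. Since the Hessian of $\phi$ is at least the identity,
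\begin{equation}\label{eq:cap}
\langle u,L_u-L\rangle\ge\tfrac16\|L_u-L\|^2\qquad(L\in\Sigma_C).
\end{equation}

Suppose that a decoder $F$ of size $K$ achieves the rate $R=(1-\rho)C$. We may assume that $\rho$ is below a small constant. Choose $K+1$ points of $\Sigma_C$ at mutual distances at least $c\sqrt\theta$. Add the point $L_u$ for the normalized direction $u$ of each real nontrivial metric of $F$, and close the collection under input permutations. This gives a finite set $\mathcal V$ of channels.

Keep the half of the codewords with the smallest total error probability over $\mathcal V$, and among them those of the most frequent composition. Deleting codewords creates no errors. Along a subsequence we obtain constant composition codes of rate at least $R-o(1)$, with compositions tending to some $P'$, that are reliable on $\mathcal V$. For $W\in\mathcal V$, put
\[
e(W)=\sum_xP'(x)D(W(\cdot|x)\|Q)-R .
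\]
Fano's inequality gives $I(P',W)\ge R$, that is, $e(W)\ge D(P'W\|Q)\ge0$. The average of $e$ over the input permutations of $W$ is $\rho C$. Hence $e(W)\le a!\,\rho C$ on $\mathcal V$. By \eqref{eq:fano}, Lemma \ref{lem:couple} applies to any two channels of $\mathcal V$ with $\sigma^2=O(\rho)$.

The bound on $D(P'W\|Q)$ also gives $\|\sum_xP'(x)L(x,\cdot)\|=O(\sqrt\rho)$ for $L\in\mathcal V$. Each such $L$ has two rows at a distance bounded below. Put these rows at any two inputs $x,x'$, swap them, and subtract the two sums. This gives $|P'(x)-P'(x')|=O(\sqrt\rho)$. So $|P'-P|=O(\sqrt\rho)$, and $P'$ is positive.

Let $W=Q(1+\eps L)$ be one of the $K+1$ separated points. By Lemma \ref{lem:score}, some real nontrivial metric $d$ attains $F(P'\circ W)$. Let $u$ be its normalized direction and $V=Q(1+\eps L_u)$. Apply part 2) of that lemma to the coupling of Lemma \ref{lem:couple}. The parts $g(x)$ and $h(y)$ of $d$ contribute equally to both sides, so
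\[
E_{P'\circ W}\,u\ge E_{P'\circ V}\,u-O\big(\eps(\rho+\eps\sqrt\rho)\big).
\]
Now $E_{P'\circ V}u-E_{P'\circ W}u=\eps\langle u,L_u-L\rangle+O(\eps\sqrt\rho\,\|L_u-L\|)$. Together with \eqref{eq:cap}, this yields
\[
\|L_u-L\|^2=O(\rho+\eps\sqrt\rho).
\]
Two of the $K+1$ points use the same metric. Therefore $\theta=O(\rho+\sqrt{C\rho})$, which is the lower bound.
\end{IEEEproof}

\subsection{Blind Decoders}

A blind decoder must handle every output law. We show that it needs a separate set of metrics on each of many small cells of output laws.

\begin{proposition}\label{prop:lower}
Let $b\ge3$ and $0<\rho<1/2$.
\begin{enumerate}
\item For $0<\eta<1/b$ we have $K_\eta(\rho)\ge c\,\rho^{-\kappa/2}$, where $c>0$ depends only on $a,b,P,\eta$.
\item No decoder guarantees the fraction $1-\rho$ on all of $\M$.
\item Every decoder satisfies $\inf_{\mu:I(\mu)>0}R_F(\mu)/I(\mu)=0$.
\end{enumerate}
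\end{proposition}
\begin{IEEEproof}
Only real metrics matter at positive laws, and if $F$ has none, it fails on every positive channel. Partition the real metrics of $F$ into classes, two metrics being in the same class if they define the same affine function $Q\mapsto E_{P\times Q}d_k$. Call a positive $Q$ \emph{generic} if distinct classes take distinct values at $Q$. Almost every $Q$ is generic. Let $A=A(Q)$ be the class with the largest value. For small $\Delta\in\Ec$,
\begin{equation}\label{eq:cone}
F(P\times Q+\Delta)=F(P\times Q)+N_A(\Delta),\qquad N_A(\Delta)=\max_{k\in A}d_k\cdot\Delta .
\end{equation}
The function $N_A$ depends on $Q$ only through $A$.

Suppose that $F$ guarantees the fraction $1-\rho$ on $\M_\eta$, where $\eta\ge0$, and let $Q\ge\eta$ be generic. Let $u_k$ be the direction of $d_k$ at $Q$, and put $\lambda(Q)=\max_{k\in A}\|u_k\|$. Part 1) of Lemma \ref{lem:score} shows that $\lambda(Q)>0$. We claim that
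\begin{equation}\label{eq:norm}
(1-2\rho)\,\lambda(Q)\,\|\Delta\|_Q\ \le\ N_A(\Delta)\ \le\ \lambda(Q)\,\|\Delta\|_Q\qquad(\Delta\in\Ec).
\end{equation}
The right inequality is Cauchy--Schwarz. For the left one, let $\Delta=PQL$ with $\|L\|=1$. Choose $k\in A$ with $\|u_k\|=\lambda(Q)$, and put $u=u_k/\lambda(Q)$. Consider the compound set consisting of the two channels $W=Q(1+\eps L)$ and $V=Q(1+\eps u)$. Some codes of rate $(1-\rho)\eps^2/2-O(\eps^3)$ are reliable on both.

By \eqref{eq:fano}, Lemma \ref{lem:couple} applies with $P'=P$, $L'=u$ and $\sigma^2=\rho+O(\eps)$. Also $E_{P\circ V}u=\eps$. Under the coupling, the part $g(x)+h(y)$ of $d_k$ contributes $E_{P\times Q}d_k=F(P\times Q)$ in the limit. So Lemma \ref{lem:score} and \eqref{eq:cone} give
\[
\eps N_A(\Delta)\ge\lambda(Q)\big(\eps-2\eps\rho-O(\eps^2)\big).
\]
Letting $\eps\to0$ proves \eqref{eq:norm}.

By \eqref{eq:norm}, every unit direction $L$ satisfies $\|L-u_k/\lambda(Q)\|^2\le4\rho$ for some $k\in A$. Thus $|A|$ balls of radius $2\sqrt\rho$ cover the unit sphere of $\mR^m$, and
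\begin{equation}\label{eq:class}
|A|\ge c\,\rho^{-(m-1)/2}.
\end{equation}

Next, fix a nonzero function $e$ on $\X$ with $\sum_xe(x)=0$. For $y\ne z$, let $\Delta_{yz}\in\Ec$ have $e$ in column $y$, $-e$ in column $z$, and zeros elsewhere. Then $\|\Delta_{yz}\|_Q^2$ is a constant multiple of
\[
w_{yz}(Q)=1/Q(y)+1/Q(z).
\]
Let $Q,Q'\ge\eta$ be generic with the same class. By \eqref{eq:norm}, with $\xi=\lambda(Q)^2/\lambda(Q')^2$,
\begin{equation}\label{eq:w}
(1-2\rho)^2\xi\le w_{yz}(Q')/w_{yz}(Q)\le(1-2\rho)^{-2}\xi\qquad\text{for all }y\ne z.
\end{equation}

To prove 1), we may assume that $\rho$ is small. For three distinct outputs we have $2/Q(y)=w_{yz}+w_{yz'}-w_{zz'}$. Since $Q\ge\eta>0$, inequality \eqref{eq:w} gives $1/Q'(y)=\xi(1+O(\rho))/Q(y)$ for every $y$. Both laws sum to one, so $\xi=1+O(\rho)$ and $|Q-Q'|=O(\rho)$. Each class therefore occurs on a subset of $\{Q\ge\eta\}$ of volume $O(\rho^{b-1})$, and at least $c\rho^{-(b-1)}$ classes occur. The classes are disjoint, so \eqref{eq:class} gives 1).

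For 2) and 3), choose generic laws $Q_n$ with $Q_n(3)\to0$ and $Q_n(1),Q_n(2)\ge1/(2b)$. Passing to a subsequence, we may assume that they have the same class $A$. Then $w_{13}(Q_n)/w_{12}(Q_n)\to\infty$, which contradicts \eqref{eq:w} and proves 2).

Finally, suppose that $R_F\ge\beta I$ on $\M$ for some $\beta>0$. Applying this to $P\times Q_n+\eps\Delta$ and $P\times Q_n+\eps\Delta'$ for small $\eps$, we get from \eqref{eq:cone} that $N_A(\Delta')<N_A(\Delta)$ whenever $\|\Delta'\|_{Q_n}^2<\beta\|\Delta\|_{Q_n}^2$. Taking $\Delta'=0$ shows that $N_A(\Delta_{12})>0$. Taking $\Delta=\Delta_{13}$, $\Delta'=\tau\Delta_{12}$ and $n$ large shows that $\tau N_A(\Delta_{12})<N_A(\Delta_{13})$ for every $\tau>0$. This is impossible, which proves 3).
\end{IEEEproof}

\section{Linear Decoding for Compound Channels: the General Case}\label{sec:gen}

\subsection{The Results}

Let $S$ be compact with $C>0$. For a positive worst channel $\mu_j$ with MAP metric $\iota_j$, define
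\[
H_j(Q)=\max\{E_\nu\iota_j:\ \nu\in\M,\ Q_\nu=Q,\ I(\nu)\le C\}.
\]
By \eqref{eq:map}, $H_j\le C$.

\begin{definition}{\bf Balanced Set}\\
Suppose that the worst channels of $S$ are positive. We call $S$ \emph{balanced at $Q$} if $S_Q$ is empty, or if the following holds. The set $S_Q=\{\mu_1,\dots,\mu_J\}$ is finite, and there is a nonempty finite set $T$ of triples $(j,s,f)$, with $j\le J$, $s>0$ and $f:\Y\to\mR$, such that every $\mu\in S$ sufficiently close to $S_Q$ satisfies
\begin{equation}\label{eq:bal}
\max_{(j,s,f)\in T}\big[sE_\mu\iota_j+E_\mu f\big]\ \ge\ \max_{(j,s,f)\in T}\big[sH_j(Q_\mu)+E_\mu f\big].
\end{equation}
\end{definition}

A finite union of one-sided sets with positive worst channels is balanced at every $Q$. Indeed, near $\mu_j$ it consists of components whose worst channel is $\mu_j$. There $E_\mu\iota_j\ge C\ge H_i$ for all $i$, so the triples $(j,1,0)$ satisfy \eqref{eq:bal}.

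The following two theorems are our main results.

\begin{theorem}\label{thm:exact}
Let $S$ be compact with $C>0$.
\begin{enumerate}
\item A capacity achieving decoder exists if and only if, for every $Q$, some decoder serves at rate $C$ all channels of $S$ in a neighborhood of $S_Q$.
\item Suppose that the worst channels are positive. Then a capacity achieving decoder exists if and only if $S$ is balanced at every $Q$. Its metrics can be taken real.
\item Suppose in addition that distinct worst channels have distinct output laws. Then a capacity achieving decoder exists if and only if, for every worst channel $\mu_j$,
\begin{equation}\label{eq:curved}
E_\mu\iota_j\ge H_j(Q_\mu)\qquad\text{for all $\mu\in S$ sufficiently close to }\mu_j .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:blind}
Let $b\ge3$ and $0<\eta<1/b$. There are $c_1,c_2>0$, depending only on $a,b,P,\eta$, such that for $0<\rho<1/2$,
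\[
c_1\,\rho^{-\kappa/2}\ \le\ K_\eta(\rho)\ \le\ c_2\,\rho^{-\kappa/2},\qquad\kappa=(a+1)(b-1)-1 .
\]
The upper bound is attained by a decoder with real metrics such that $R_F(\mu)\ge(1-\rho)I(\mu)$ for all $\mu\in\M_\eta$. For $\eta=0$, no finite number of metrics suffices.
\end{theorem}

In particular, one decoder with $K$ metrics achieves $(1-O(K^{-2/\kappa}))\,C(S)$ on every compact $S\subset\M_\eta$ for which $P$ is optimal. No assumption is made on the shape of $S$, and transition probabilities may vanish.

\subsection{Proofs: Assembling Local Decoders}

Both constructions combine decoders that work on different parts of $\M$. The first step is to let one decoder take over from another.

\begin{lemma}\label{lem:overlay}
Let $F$ and $G$ be decoders, where $G$ has real metrics, and let $\gamma>0$. For large $M$, the decoder $F^+=\max(F,MG)$ satisfies $F^+(\nu)<F^+(\mu)$ in each of the following cases:
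\begin{itemize}
\item[(i)] $G(\nu)<G(\mu)$ and $G(\mu)\ge\gamma$;
\item[(ii)] $F(\nu)<F(\mu)$ and $G(\nu)\le-\gamma$;
\item[(iii)] $F(\nu)<F(\mu)$ and $G(\nu)<G(\mu)$.
\end{itemize}
\end{lemma}
\begin{IEEEproof}
The finite values of $F$ lie in some interval $[-B,B]$. Take $M\gamma>B$. In case (i), $MG(\mu)$ exceeds both $F(\nu)$ and $MG(\nu)$. In case (ii), $F(\mu)$ is finite and exceeds both. Case (iii) is immediate.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:exact}]
\emph{Part 1).} Necessity is clear. For sufficiency, fix $Q_0$, and let $F$ serve at rate $C$ a relatively open subset $\mathcal O$ of $S$ containing $S_{Q_0}$. The worst channels outside $\mathcal O$ form a compact set. Their output laws therefore avoid some closed ball $U$ around $Q_0$. On the compact set $\{\mu\in S\setminus\mathcal O:Q_\mu\in U\}$ we then have $I\ge C+4\gamma$ for some $\gamma\in(0,1]$.

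Put $G=G_\gamma-C-2\gamma$, with $G_\gamma$ from Lemma \ref{lem:net}. Then $G\ge\gamma$ on that compact set, and $G(\nu)<-2\gamma$ whenever $I(\nu)<C$. By cases (i) and (ii) of Lemma \ref{lem:overlay}, the decoder $F^+$ serves every $\mu\in S$ with $Q_\mu\in U$.

The simplex of output laws is compact. By Lebesgue's covering lemma, there are $\tau>0$, a finite $\tau$-net $\{Q_i\}$ of the simplex, and decoders $F_i$ such that $F_i$ serves every $\mu\in S$ with $|Q_\mu-Q_i|\le2\tau$. Let $B$ bound the absolute values of all finite scores of the $F_i$. Choose $M$ with $3M\tau^2>2B$, and define
\[
F^*(\mu)=\max_i\big[F_i(\mu)+M\big(|Q_\mu|^2-|Q_\mu-Q_i|^2\big)\big].
\]
The added terms are affine in $\mu$, so $F^*$ is a decoder.

Let $\mu\in S$, $Q_\nu=Q_\mu=Q$ and $I(\nu)<C$. If $|Q-Q_i|\le2\tau$, the $i$th term of $F^*(\nu)$ is smaller than the $i$th term of $F^*(\mu)$. Otherwise it is at most
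\[
B+M(|Q|^2-4\tau^2)<-B+M(|Q|^2-\tau^2)\le F^*(\mu),
\]
where the last inequality uses the net point nearest to $Q$. Hence $F^*$ is capacity achieving. Its metrics are real if those of the local decoders are.

\emph{Part 2).} Let $\mu_j\in S_{Q_0}$. We first show that, for $Q$ near $Q_0$, the supremum of $E_\nu\iota_j$ over $\{\nu:Q_\nu=Q,\ I(\nu)<C\}$ equals $H_j(Q)$ and is not attained. Equality follows from the convexity of $I$, by moving a maximizer slightly towards $P\times Q$. A maximizer with $I(\nu)<C$ would be a local, hence a global, maximizer of $E_\nu\iota_j$ on $\{\nu:Q_\nu=Q\}$. But $H_j(Q)\le C$, while for a small fixed $\tau>0$ that set contains
\[
\mu_j+\tau(\mu_j-P\times Q_0)+P\times(Q-Q_0).
\]
At this law the mean of $\iota_j$ is at least $(1+\tau)C-O(|Q-Q_0|)>C$, because $E_{P\times Q_0}\iota_j\le0$.

Consequently, for $Q_\mu$ near $Q_0$, inequality \eqref{eq:bal} says exactly that the decoder with metrics $s\iota_j+f$, $(j,s,f)\in T$, serves $\mu$ at rate $C$. Sufficiency now follows from Part 1).

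For necessity, let $F$ be capacity achieving and let $\mu_*\in S_{Q_0}$ have MAP metric $\iota_*$. Call a metric $d$ of $F$ \emph{active} at $\mu_*$ if $F(\mu^n)=E_{\mu^n}d$ along some sequence $\mu^n\to\mu_*$ in $S$. Such a metric exists. It is real, since $\mu_*$ is positive and $F$ is finite on $S$.

The derivative of $I$ at $\mu_*$ along $\Delta\in\Ec$ is $\iota_*\cdot\Delta$. If this is negative, then for a small fixed $\tau>0$ and all large $n$, the law $\mu^n+\tau\Delta$ is positive and has mutual information below $C$. Thus
\[
E_{\mu^n+\tau\Delta}\,d\le F(\mu^n+\tau\Delta)<F(\mu^n)=E_{\mu^n}d,
\]
so $d\cdot\Delta<0$. The form $\iota_*$ is nonzero on $\Ec$, since $\iota_*\cdot(\mu_*-P\times Q_0)\ge C$. It follows that $d=s\iota_*$ on $\Ec$ for some $s>0$. Hence $d=s\iota_*+g(x)+f(y)$. On $\M$ the term $g$ contributes a constant, which we absorb into $f$.

For distinct $\mu_1,\mu_2\in S_{Q_0}$, identity \eqref{eq:map} gives
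\[
\iota_1\cdot(\mu_2-\mu_1)=-D(\mu_2\|\mu_1)<0<D(\mu_1\|\mu_2)=\iota_2\cdot(\mu_2-\mu_1).
\]
So no metric is active at both, and $S_{Q_0}$ is finite. The maximum of the metrics active at points of $S_{Q_0}$ is at most $F$ everywhere, and it equals $F$ on a neighborhood of $S_{Q_0}$ in $S$. It therefore serves that neighborhood at rate $C$, which gives \eqref{eq:bal}.

\emph{Part 3).} Here $J=1$. If \eqref{eq:curved} holds, take the single triple $(1,1,0)$. If the inequality in \eqref{eq:curved} fails at $\mu$, every term on the left of \eqref{eq:bal} is smaller than the corresponding term on the right.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:blind}]
The lower bound and the case $\eta=0$ are in Proposition \ref{prop:lower}. By Lemma \ref{lem:ach}, it remains to construct a decoder with $R_F\ge(1-\rho)I$ on $\M_\eta$, and we may assume that $\rho$ is small. We approximate a convex function by tangent planes, as in the classical approximation of convex bodies by polytopes \cite{Dud}. The function is chosen to be conical at $I=0$, and the mesh is refined towards that set. Constants depend only on $a,b,P,\eta$.

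\emph{Step 1: a convex score.} Let $\Qc=\{Q:\min_yQ(y)\ge\eta\}$. Use the affine coordinates $(Q,\Delta)$ given by $\mu=P\times Q+\Delta$, and put
\[
r=\sqrt{2I(\mu)},\qquad t=\|\Delta\|_Q .
\]
The square root of the Gram matrix of $\|\cdot\|_Q$ gives linear isomorphisms $\Gamma(Q):\Ec\to\mR^m$, smooth in $Q$, with $t=|\Gamma(Q)\Delta|$. We work on the convex set $\Omega=\Qc\times\{|\Delta|\le\tau\}$, where $\tau$ is a small constant. All laws in $\Omega$ are positive.

We have $r^2=t^2+\psi$, where $\psi$ is smooth and $O(|\Delta|^3)$ uniformly in $Q$. For $\Delta\neq0$ and $k\le2$, the derivatives of order $k$ of both $t$ and $\psi/t^2$ are $O(|\Delta|^{1-k})$. Therefore the derivatives of order $k$ of
\[
Z=r-t=t\big(\sqrt{1+\psi/t^2}-1\big)
\]
are $O(|\Delta|^{2-k})$. So $Z$ has a Lipschitz gradient on $\Omega$, and $Z$ and its gradient vanish at $\Delta=0$. In particular, $r$ and $t$ are comparable and $|r-t|=O(t^2)$.

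At $\Delta=0$ the Hessian of $r^2+|Q|^2$ is block diagonal and positive definite. For small $\tau$, this function is thus strongly convex on $\Omega$. Hence, for a large constant $M$ and every unit vector $v\in\mR^m$, the function
\[
\Psi_v(Q,\Delta)=v^{\top}\Gamma(Q)\Delta+Z+M(r^2+|Q|^2)
\]
is convex on $\Omega$, and its gradient is Lipschitz uniformly in $v$. Also $\Psi_v\le r+Mr^2+M|Q|^2$.

\emph{Step 2: the metrics.} Choose $t_0\in(0,1]$ such that $Q\in\Qc$ and $t\le t_0$ imply $(Q,\Delta)\in\Omega$. By Pinsker's inequality, there is $I_0\in(0,1]$ such that $Q\in\Qc$ and $I\le I_0$ imply $t\le t_0$.

Let $\mathcal N$ be a $\sqrt\rho$-net of the unit sphere of $\mR^m$ with $O(\rho^{-(m-1)/2})$ points. For each integer $0\le j\le\sqrt{t_0/\rho}$, let $\Qc_j$ be a net of $\Qc$ with mesh $\rho\max(j,1)$ and $O((\rho\max(j,1))^{-(b-1)})$ points. For $v\in\mathcal N$ and $Q'\in\Qc_j$, take the tangent plane of $\Psi_v$ at
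\[
\big(Q',\ \rho j^2\,\Gamma(Q')^{-1}v\big),
\]
and lower it by $M\rho^2$ if $j\ge1$. Let $F_0$ be the maximum of these affine functions. Since $b\ge3$, their number is
\begin{equation}\label{eq:count}
O\Big(\rho^{-(m-1)/2-(b-1)}\Big(1+\sum_{j\ge1}j^{-(b-1)}\Big)\Big)=O(\rho^{-\kappa/2}).
\end{equation}

\emph{Step 3: the estimate.} Put $q(Q)=|Q|^2-\mathrm{dist}(Q,\Qc_0)^2$, so that $|Q|^2-\rho^2\le q\le|Q|^2$ on $\Qc$. We claim that, for $Q\in\Qc$ and $t\le t_0$,
\begin{equation}\label{eq:sand}
F_0=r+Mr^2+Mq(Q)+O(\rho r).
\end{equation}

We begin with the upper bound. By convexity, a plane with $j\ge1$ is at most $r+Mr^2+M|Q|^2-M\rho^2\le r+Mr^2+Mq$. A plane with $j=0$ equals
\begin{equation}\label{eq:j0}
v^\top\Gamma(Q')\Delta+M(|Q|^2-w^2),\qquad w=|Q-Q'|.
\end{equation}
Its first term is at most $r+c_0r^2+c_0rw$, with $c_0$ independent of $M$. We take $M\ge2c_0$. If $w\le2\rho$, use $|Q|^2-w^2\le q$ and $c_0rw\le2c_0\rho r$. If $w>2\rho$, use $|Q|^2-w^2\le q-3w^2/4$ and $rw\le r^2+w^2/4$. In both cases the upper bound follows.

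For the lower bound, choose $v\in\mathcal N$ with $|\Gamma(Q)\Delta-tv|\le t\sqrt\rho$. Then $v^\top\Gamma(Q)\Delta\ge t(1-\rho/2)$. If $t<\rho$, take $j=0$ and the point $Q'\in\Qc_0$ nearest to $Q$. Then \eqref{eq:j0} is at least $t-O(\rho t)+Mq$, while $r+Mr^2=t+O(\rho t)$.

If $t\ge\rho$, take $j=\lfloor\sqrt{t/\rho}\rfloor$ and the point $Q'\in\Qc_j$ nearest to $Q$. Then $|Q-Q'|\le\sqrt{\rho t}$ and $|t-\rho j^2|\le3\sqrt{\rho t}$. So the point of tangency is within $O(\sqrt{\rho t})$ of $(Q,\Delta)$. The gradient of $\Psi_v$ is Lipschitz, so the tangent plane is at least
\[
\Psi_v(Q,\Delta)-O(\rho t)\ge r+Mr^2+M|Q|^2-O(\rho t).
\]
Lowering it costs $M\rho^2\le M\rho t$. This proves \eqref{eq:sand}.

Now let $\mu\in\M_\eta$ with $I(\mu)\le I_0$, and let $Q_\nu=Q_\mu$ and $I(\nu)<(1-c\rho)I(\mu)$. The term $Mq$ is the same for both laws, so \eqref{eq:sand} gives
\[
F_0(\mu)-F_0(\nu)\ge r(\mu)-r(\nu)-O(\rho\,r(\mu))\ge\tfrac12c\rho\,r(\mu)-O(\rho\,r(\mu))>0
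\]
for a large constant $c$. Running the construction with $\rho/c$ in place of $\rho$, we obtain $F_0$ of size $O(\rho^{-\kappa/2})$ that serves every such $\mu$ at rate $(1-\rho)I(\mu)$.

\emph{Step 4: the remaining channels.} Put $\gamma=I_0/4$ and $G=G_{\rho\gamma}-2\gamma$. By Lemma \ref{lem:net}, $G$ has size $O(\rho^{-a(b-1)/2})$, and $a(b-1)\le\kappa$. Let $\mu\in\M_\eta$, $Q_\nu=Q_\mu$ and $I(\nu)<(1-\rho)I(\mu)$. If $I(\mu)\ge\gamma$, then
\[
G(\nu)\le I(\nu)-2\gamma<I(\mu)-\rho\gamma-2\gamma\le G(\mu).
\]
Apply Lemma \ref{lem:overlay} to $F_0$ and $G$. Case (i) holds if $I(\mu)\ge I_0$, case (ii) if $I(\mu)\le\gamma$, and case (iii) in between. The resulting decoder satisfies $R_F\ge(1-\rho)I$ on $\M_\eta$.
\end{IEEEproof}

\subsection{Discussions}

Theorem \ref{thm:exact} weakens the hypothesis of \cite{AZ} in two ways. First, channels away from the worst ones are unrestricted. For example, let $a=b\ge3$, let $P$ be uniform, and let $S=\{\mu_*\}\cup\Sigma_{C'}$, where $\mu_*$ is a positive symmetric channel with $0<I(\mu_*)<C'\le C_0$. The worst channel is isolated, so Theorem \ref{thm:exact} applies. But a one-sided subset with worst channel $\mu_*$ misses the infinitely many points of $\Sigma_{C'}$ with $\iota_*\cdot\Delta\le0$. By \eqref{eq:map}, every other one-sided subset is a single point. So $S$ is not a finite union of one-sided sets.

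Second, the constant $C$ is replaced by $H_j(Q_\mu)$. If $\mu_j$ is a positive invertible matrix, then $H_j(Q)<C$ for every $Q\ne Q_{\mu_j}$. Indeed, by \eqref{eq:map}, equality would force a maximizer to have the posteriors of $\mu_j$, and these together with $P$ determine $Q$. So \eqref{eq:curved} lets $S$ cross the one-sided hyperplane arbitrarily close to its worst channel.

The polytope picture for blind decoders in \cite{AZ} concerns channels near one common pure noise law. It corresponds to the factor $\rho^{-(m-1)/2}$ in Theorem \ref{thm:blind}. The further factor $\rho^{-(b-1)}$ arises because the local norm changes with the output law. It is remarked in \cite{AP} that $\beta_K$ must tend to one. For $b\ge3$, Theorem \ref{thm:blind} confirms this on $\M_\eta$ and gives $1-\beta_K$ the exact order $K^{-2/\kappa}$. Proposition \ref{prop:lower} shows that it fails when the infimum is over all channels. An additive guarantee does survive there: by Lemma \ref{lem:net}, $K$ blind metrics lose only $O(K^{-2/(a(b-1))})$ nats on every compound set.

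Several questions remain open.
\begin{itemize}
\item The necessity in Theorem \ref{thm:exact} concerns the random coding rate, which is the criterion of \cite{AZ}. We have no characterization for unrestricted codes.
\item For fixed $C$ and large $K$, the two bounds of Proposition \ref{prop:sphere} have different exponents.
\item The converse in Theorem \ref{thm:blind} fixes the limiting composition $P$.
\item For $b=2$ and $a\ge3$, the bounds \eqref{eq:class} and \eqref{eq:count} place $K_\eta(\rho)$ only between the orders $\rho^{-(a-2)/2}$ and $\rho^{-a/2}\log(1/\rho)$.
\end{itemize}

\section{Conclusion}

Whether the random coding rate of finitely many additive metrics can reach the compound capacity is decided near the worst channels, one output law at a time. On some compound sets, no choice of metrics and code reaches it. Capacity can still be approached without knowledge of the set, and for at least three output letters, with probabilities bounded away from zero, we have found the exact order of the number of metrics required. The obstruction is already present for very noisy channels, where a coupling extends the local geometry from random codes to arbitrary ones.

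\end{document}
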